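\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{conjecture}[thm]{Conjecture}

\title[Stabilizations with coefficient one half]{Stabilized open books with fractional Dehn twist coefficient one half}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{fractional Dehn twist, stabilization, Hopf plumbing, open book decomposition, contact structure}
\subjclass[2020]{Primary 57K20; Secondary 57K10, 57K33}

\begin{document}

\begin{abstract}
A conjecture of Gabai and of Kazez and Roberts asserts that a fibred knot in $S^3$ with fractional Dehn twist coefficient $1/2$ is never a stabilization. We give hyperbolic counterexamples of every genus at least three. More generally, every closed contact 3-manifold is supported by a stabilized pseudo-Anosov open book with connected binding and coefficient $1/2$. We also prove two statements that would have followed from the conjecture. No knot with coefficient $1/2$ is obtained from the unknot by Hopf plumbing alone, and infinitely many hyperbolic fibred knots in $S^3$ are right-veering and overtwisted but cannot be destabilized.
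\end{abstract}

\maketitle

\section{Introduction}

The fractional Dehn twist coefficient $c(h)$ records how fast the monodromy $h$ of an open book turns about a component of the binding. It goes back to the degeneracy slope of Gabai and Oertel \cite{GO}, and it entered contact topology through the work of Honda, Kazez, and Mati\'c \cite{HKM1,HKM2}.

Kazez and Roberts \cite{KR} proved that $c(h)\le 1/2$ for a positive stabilization with connected binding. Building on work of Gabai \cite{Ga}, they also showed that a fibred knot in $S^3$ has coefficient $0$ or $1/n$ with $|n|\ge2$, and they constructed infinitely many overtwisted hyperbolic knots with coefficient $1/2$. Following Gabai, they conjectured that in $S^3$ no stabilization attains the value $1/2$. Further constraints on $c(h)$ have since come from open book foliations \cite{IK2} and Floer homology \cite{HM,BH}, but to our knowledge the conjecture has remained open. We show that it is false.

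Section~\ref{basics} reviews how to estimate $c(h)$ from the action of $h$ on the circle at infinity, and gives an upper bound for stabilizations. Section~\ref{spiral} contains the matching lower bound. The idea is to follow two rays whose images satisfy strict inequalities that force $c(h)\ge1/2$. If the plumbing arc runs close to these rays for long enough, the inequalities survive stabilization. One stabilization then gives a two-component binding with both coefficients equal to $1$. A second gives a knot with coefficient $1/2$.

Section~\ref{sphere} contains our main result, Theorem~\ref{main}: in every genus at least three there is a stabilized hyperbolic fibred knot in $S^3$ with coefficient $1/2$. We do not settle genus two. A weaker form of the conjecture does hold: by Corollary~\ref{hopf}, a knot obtained from the unknot by Hopf plumbings of either sign has $|c(h)|\le1/3$.

Section~\ref{applications} turns to contact topology. Colin and Honda \cite{CH1} showed that every closed contact 3-manifold is supported by a stabilized pseudo-Anosov open book with connected binding and $c(h)>0$. Theorem~\ref{contact} obtains $c(h)=1/2$, which is optimal. Finally, Theorem~\ref{nondestab} proves the application that was conditional on the conjecture in \cite{KR}. In every even genus there are hyperbolic fibred knots in $S^3$ that have coefficient $1/2$, are overtwisted, and are not stabilizations.

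\section{Estimating fractional Dehn twist coefficients}\label{basics}

Let $S$ be a compact, connected, oriented hyperbolic surface with nonempty geodesic boundary. Unless we say otherwise, homeomorphisms fix $\partial S$ pointwise. A \emph{curve} is an essential simple closed curve that is not parallel to $\partial S$. Two curves or arcs \emph{cross} if they cannot be freely isotoped apart. The positive Dehn twist $T_\gamma$ makes a path turn right where it meets $\gamma$.

The universal cover $\tilde S$ compactifies to a disk. Its boundary circle consists of limit points and of \emph{boundary lines} covering $\partial S$. Fix a point $o$ on a component $C$ of $\partial S$, and a lift $\tilde o$ on a boundary line $\tilde C$. We order the other points of the circle from left to right as seen from $\tilde o$; the boundary orientation runs to the right.

We regard these points as homotopy classes of paths starting at $o$. Limit points correspond to infinite paths, which we call \emph{rays}. Juxtaposition denotes concatenation, and a bar denotes reversal. Homeomorphisms act on paths and preserve their order. If $S'\subset S$ is an incompressible subsurface with $o\in\partial S'$, then rays of $S'$ are rays of $S$, with the same order and the same notion of convergence.

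Let $J$ be the complement in the circle of the closure of $\tilde C$. Write $x+1$ for the path that runs once around $C$ and then follows $x$. The coefficient $c(h)$ at $C$ is the translation number of $h$ on $J$ with respect to $x\mapsto x+1$; see \cite{Ma,IK2}. Thus, for any $x\in J$ and $k\ge1$,
\begin{equation}\label{translation}
h^k(x)\ge x+m\ \Longrightarrow\ c(h)\ge m/k,
\end{equation}
and the same holds with both inequalities reversed.

The \emph{shadow} of a geodesic is the open interval of the circle that it cuts off from $\tilde o$. The following lemma is standard.

\begin{lemma}\label{twist}
Let $D$ be the product of the positive twists along a family of disjoint curves. Then $D(x)\ge x$ for all $x$. Suppose that $x$ lies in the shadow of a lift $\tilde\gamma$ of one of the curves. Let $t$ be the generator of the stabilizer of $\tilde\gamma$ that moves this shadow to the right.
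\begin{enumerate}
\item We have $D(x)\ge t(x)>x$.
\item If no other lift separates $\tilde o$ from $\tilde\gamma$, then $D$ fixes the endpoints of $\tilde\gamma$. As $n\to\infty$, $D^n(x)$ tends to the right endpoint and $D^{-n}(x)$ to the left endpoint.
\end{enumerate}
\end{lemma}

\begin{proof}
A point $x$ on a boundary line is separated from $\tilde o$ by finitely many lifts. If $t_1,\dots,t_r$ are the corresponding translations, in order, then $D(x)=t_1\cdots t_r(x)$. The shadows are nested, and each $t_i$ preserves its own shadow and moves it to the right. This proves the inequalities for such $x$, and they extend to rays by continuity. In (2), $D$ preserves the shadow of $\tilde\gamma$ and, by (1), has no fixed point in it.
\end{proof}

Let $a$ be a properly embedded arc in $S'$. Form $S$ by attaching a band to $S'$ at the ends of $a$, keeping the surface oriented, and let $\gamma$ be the union of $a$ and the core of the band. The \emph{positive stabilization} of $(S',g)$ along $a$ is $(S,h)$, where $h=T_\gamma g$ and $g$ is extended by the identity. The negative stabilization uses $T_\gamma^{-1}$. These operations are Hopf plumbings, and they do not change the 3-manifold.

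Write $w$ for the cocore of the band. For a positive stabilization, $h(w)$ and $h^{-1}(w)$ can be freely isotoped into $S'$, where they are freely isotopic to $a$ and $g^{-1}(a)$. For connected $\partial S$, the next proposition is essentially Theorem 2.16 and Proposition 2.18 of \cite{KR}. We need the disconnected case as well.

\begin{prop}\label{upper}
Let $(S,h)$ be the positive stabilization of $(S',g)$ along $a$, with $\chi(S')<0$. Suppose that the component $C$ of $\partial S$ contains $r\ge1$ endpoints of $w$. Then $c(h)\le1/r$ at $C$.

Suppose that equality holds at every component that meets $w$. If $r=2$, then $c(g)\ge1$ at both components of $\partial S'$ that meet $a$. If $r=1$, then $c(g)\ge1/2$ at the component that meets $a$.
\end{prop}

\begin{proof}
If $a$ is inessential, then $r=1$ and $\gamma$ is parallel to a component of $\partial S$. The coefficient is $1$ there. It is $0$ at the other component meeting $w$, because $h$ fixes an essential arc starting on that component. So we may assume that $a$ is essential.

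Let $W_k$, $k\in\mathbb Z$, be the lifts of $w$ that start on $\tilde C$, from left to right. We identify them with their far endpoints, so that $W_{k+r}=W_k+1$. Between $W_k$ and $W_{k+1}$ lies a copy $\tilde S'$ of the universal cover of $S'$, the surface $S$ cut along $w$. The lifts of $a$ in $\tilde S'$ that start on $W_k$ and $W_{k+1}$ end on boundary lines $L$ and $L^+$ of $\tilde S'$. The path $h(W_k)=T_\gamma(W_k)$ ends on $L$, and $T_\gamma^{-1}(W_{k+1})$ ends on $L^+$. In particular
\begin{equation}\label{interleave}
W_k<h(W_k)<W_{k+1}\qquad\text{for all }k,
\end{equation}
and so $c(h)\le1/r$.

If $h^2(W_k)\le W_{k+1}$ for some $k$, then $h^{r+1}(W_k)\le W_k+1$ and $c(h)\le1/(r+1)$. Equality therefore forces $h^2(W_k)>W_{k+1}$ for all $k$. This says that $g(T_\gamma(W_k))>T_\gamma^{-1}(W_{k+1})$, so $g(L)$ equals $L^+$ or lies to its right.

If $r=2$, then $L^+=L+1$ in $S'$, and the two parities of $k$ account for the two components of $\partial S'$. If $r=1$, the inequalities coming from the two components of $\partial S$ combine to give $g^2(L)\ge L+1$. In either case, apply \eqref{translation} to the left endpoint of $L$.
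\end{proof}

A negative stabilization moves each $W_k$ to the left. Its coefficients at the components meeting $w$ are therefore at most $0$.

\section{Stabilizing along spiralling arcs}\label{spiral}

A \emph{marking} of $S$ is a pair of distinct points $o_1,o_2\in\partial S$ such that every boundary component contains at least one of them. For $i\in\{1,2\}$, let $i'$ denote the other index. Let $\rho_i$ be the positively oriented boundary path from $o_i$ to the next marked point, which we call $o_{i^+}$. Thus $i^+=i'$ if $\partial S$ is connected, and $i^+=i$ if it is not. For an arc $a$ from $o_1$ to $o_2$, we write $a_1=a$ and $a_2=\bar a$.

\begin{definition}
A pair of rays $(z_1,z_2)$, with $z_i$ starting at $o_i$, is \emph{fast} for $g$ if $g(z_i)>\rho_i\,z_{i^+}$ for $i=1,2$.
\end{definition}

If $\partial S$ is connected, a fast pair satisfies $g^2(z_1)>\rho_1\rho_2z_1=z_1+1$, so $c(g)\ge1/2$. If $\partial S$ has two components, then $g(z_i)>z_i+1$, so $c(g)\ge1$ at both. Here \eqref{translation} applies because the strict inequalities exclude the endpoints of $\tilde C$.

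When we stabilize along an arc from $o_1$ to $o_2$, we attach the band along short boundary intervals, its \emph{feet}, whose right endpoints are $o_1$ and $o_2$. The same two points then mark the new surface.

\begin{lemma}\label{key}
Let $(S',g)$ be marked, let $z_1,z_2$ be rays from $o_1,o_2$, and let $a$ be an embedded arc from $o_1$ to $o_2$. Suppose that for $i=1,2$, with $j=i^+$,
\begin{equation}\label{hyp}
z_i<a_i\qquad\text{and}\qquad g(z_i)>\rho_i\,a_j\,z_{j'}.
\end{equation}
Then $(z_1,z_2)$ is fast for the positive stabilization $(S,h)$ of $(S',g)$ along $a$.
\end{lemma}

\begin{proof}
Let $\kappa_j$ be the path across the band from $o_j$ to $o_{j'}$. Starting at $o_i$, the boundary of $S$ follows $\rho_i$ up to the foot at $o_j$. It then runs along an edge of the band and arrives at $o_{j'}$. So we must show that $h(z_i)>\rho_i\kappa_jz_{j'}$.

Let $\tilde S'\subset\tilde S$ be the copy of the universal cover of $S'$ containing $\tilde o_i$. Let $\tilde\gamma$ be the lift of $\gamma$ that passes through the foot at the end of the lift of $\rho_i$. It meets $\tilde S'$ in one arc, parallel to a lift of $a_j$, and $\tilde o_i$ lies on the left side of this lift.

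Put $y=\rho_ia_jz_{j'}$. Since $z_{j'}<a_{j'}=\bar a_j$, the ray $y$ ends on the right side of the lift of $a_j$. Hence $y$ lies in the shadow of $\tilde\gamma$.

A path running alongside $\rho_i$ enters the band if it turns right at $\gamma$. The translation $t$ of Lemma~\ref{twist} is therefore given by the loop $\rho_i\kappa_j\bar a_j\bar\rho_i$. It follows that
\[
h(z_i)=T_\gamma(g(z_i))>T_\gamma(y)\ge t(y)=\rho_i\kappa_j\bar a_j\,a_jz_{j'}=\rho_i\kappa_jz_{j'}.\qedhere
\]
\end{proof}

We next choose rays for which suitable arcs exist. Let
\[
S_0=F_1\cup P\cup F_2,
\]
where $F_i$ has positive genus and connected boundary $\delta_i$, and $P$ is a pair of pants bounded by $\delta_1$, $\delta_2$ and $\partial S_0$. A \emph{seam} is an embedded arc joining two different boundary components of a pair of pants. It is determined up to free isotopy by those components.

Choose disjoint seams from points $o_i\in\partial S_0$ to $\delta_i$. Let $\tilde\delta_i$ be the lift of $\delta_i$ at the end of the seam from $\tilde o_i$, and let $\Sigma_i$ be its shadow. \emph{From now on $z_i$ denotes the left endpoint of $\Sigma_i$.} This ray spirals onto $\delta_i$.

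Let $\alpha$ be an embedded arc that follows the seam from $o_1$, passes through an essential arc of $F_1$, crosses $P$, passes through an essential arc of $F_2$, and returns along the seam to $o_2$. It forms no bigons with $\delta_1\cup\delta_2$. The lift of $\alpha_i$ crosses $\tilde\delta_i$ first, and $\alpha_iz_{i'}$ is an endpoint of the last of the four lifts that it crosses. Thus
\begin{equation}\label{inshadow}
\alpha_i\in\Sigma_i\qquad\text{and}\qquad\alpha_iz_{i'}\in\Sigma_i.
\end{equation}

Call $S'$ an \emph{extension} of $S_0$ if it is obtained by successively attaching bands at $o_1,o_2$ as above. We allow $S'=S_0$. All the objects just defined make sense in any extension, and \eqref{inshadow} still holds there. Set $D=T_{\delta_1}T_{\delta_2}$.

\begin{prop}\label{step}
Let $S'$ be an extension of $S_0$, and suppose that $(z_1,z_2)$ is fast for $(S',g)$. For all large $n$, it is also fast for the positive stabilization along $a=D^{-n}(\alpha)$.
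\end{prop}

\begin{proof}
By Lemma~\ref{twist}, $D$ fixes $z_i$ and preserves $\Sigma_i$. Hence $a_i\in\Sigma_i$, and so $z_i<a_i$. Moreover
\[
a_jz_{j'}=D^{-n}(\alpha_jz_{j'})\longrightarrow z_j
\]
by \eqref{inshadow} and Lemma~\ref{twist}(2). The inequality $g(z_i)>\rho_iz_j$ is strict, so \eqref{hyp} holds for large $n$.
\end{proof}

To obtain pseudo-Anosov monodromy, we choose the last arc to be far from its image. This idea is due to Colin and Honda \cite{CH1}. We use it in the following form.

\begin{lemma}\label{criterion}
Suppose that $\partial S'$ has two components and that $a$ joins them. Suppose that every curve and every essential arc in $S'$ has intersection number at least three with $a$ or with $g^{-1}(a)$. Then the positive stabilization $h$ of $g$ along $a$ is pseudo-Anosov.
\end{lemma}

\begin{proof}
Otherwise some curve has a finite orbit $\Gamma$ under $h$. Use geodesic representatives. The curves of $\Gamma$ meet each of $w$, $h(w)$ and $h^{-1}(w)$ in the same total number $m$ of points. Cutting along $w$ turns them into $m$ embedded arcs in $S'$, possibly together with some closed curves. These pieces meet $h(w)$ and $h^{-1}(w)$ a total of $2m$ times.

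An essential arc contributes at least three to this total. A closed piece contributes at least two, even if it is parallel to $\partial S'$. An inessential arc forms no bigon with $w$, so it cuts off the whole part of a component of $\partial S'$ that lies in $\partial S$. It therefore meets both $h(w)$ and $h^{-1}(w)$, and contributes at least two.

It follows that every piece is an inessential arc. Each curve of $\Gamma$ thus crosses $w$ and can be isotoped into a regular neighborhood of $w\cup\partial S$. This neighborhood is a pair of pants, and it contains no such curve.
\end{proof}

\begin{prop}\label{laststep}
Let $S'$ be an extension of $S_0$ with boundary components $C_1\ni o_1$ and $C_2\ni o_2$. Suppose that $(z_1,z_2)$ is fast for $g$ and that $c(g)=1$ at both components. Then $(z_1,z_2)$ is fast for some pseudo-Anosov positive stabilization of $g$ along an arc from $o_1$ to $o_2$.
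\end{prop}

\begin{proof}
Let $Q$ be the geodesic pair of pants containing $\alpha\cup\partial S'$, and let $e$ be its third boundary curve. Let $\tilde e_i$ be the lift of $e$ that runs along the left side of the lift of $\alpha_i$, and let $l_i$ be its right endpoint. We claim that $l_i\in\Sigma_i$.

The ray $l_i$ is represented by a path that starts with $\alpha_i$ and does not backtrack in the tree covering $\alpha\cup\partial S'$. By convexity, $\tilde\delta_i$ meets the corresponding lift of $Q$ in a single segment. This segment projects to an embedded essential arc of $Q$ with both ends on $e$, and such an arc crosses $\alpha$ exactly once. So $\tilde\delta_i$ meets the tree only in the first lift of $\alpha_i$. Since $\tilde e_i$ and $\tilde\delta_i$ share no endpoint, the claim follows.

Choose a pseudo-Anosov homeomorphism $\psi$ of $S'$ with coefficient $0$ at both boundary components. Let $\lambda$ be its attracting lamination. For any arc $b$ from $o_1$ to $o_2$, the paths $\psi^k(b_i)$ converge to a ray $u_i$ that ends at an ideal vertex of the complementary region of $\lambda$ containing $C_i$; see \cite{CB,HKM1}. The geodesic ray from $C_i$ to this vertex is embedded and crosses $e$, so it leaves $Q$ along a seam. After changing $b$ by boundary twists, we may therefore assume that $u_i$ lies in the shadow of $\tilde e_i$.

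By Lemma~\ref{twist}(2), $T_e^m(u_i)\to l_i$. Fix $m$ so that $T_e^m(u_i)\in\Sigma_i$ for both $i$. Then $D^{-n}T_e^m(u_i)$ tends to $z_i$ from the right. For a large $n$, conjugate $\psi$ by $D^{-n}T_e^m$, and replace $b$, $\lambda$ and $u_i$ by their images. Since $g(z_i)>z_i+1$, we now have
\begin{equation}\label{close}
z_i<u_i\qquad\text{and}\qquad u_i+1<g(z_i).
\end{equation}

Take $a=\psi^k(b)$ and let $k\to\infty$. Then $a_i\to u_i$, and $\bar a_i\to u_{i'}\ne z_{i'}$. The cancellation between $a_i$ and $z_{i'}$ thus stays bounded, and $a_iz_{i'}\to u_i$. By \eqref{close}, Lemma~\ref{key} applies for large $k$.

It remains to apply Lemma~\ref{criterion}. First, $g(\lambda)\ne\lambda$. Otherwise $g$ would permute the ideal vertices around $\tilde C_1$. These form a discrete subset of $J$, so $c(g)=1$ would force $g(u_1)=u_1+1$. But \eqref{close} gives $g(u_1)>g(z_1)>u_1+1$.

Let $e_k$ be the curve cutting off a neighborhood of $\psi^k(b)\cup\partial S'$. The sequences $e_k$ and $g^{-1}(e_k)$ converge to the distinct points $\lambda$ and $g^{-1}(\lambda)$ on the Gromov boundary of the curve complex \cite{MM1,Kl}. Hence the distance between $e_k$ and $g^{-1}(e_k)$ tends to infinity. A curve or essential arc meeting each of $a$ and $g^{-1}(a)$ at most twice would give a uniform bound on this distance. So the hypothesis of Lemma~\ref{criterion} holds for large $k$.
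\end{proof}

\begin{thm}\label{tower}
Suppose that $(z_1,z_2)$ is fast for $(S_0,g_0)$. For every $m\ge1$, some sequence of $2m$ positive stabilizations of $(S_0,g_0)$ yields an open book $(S,h)$ with connected binding, $h$ pseudo-Anosov, and $c(h)=1/2$.
\end{thm}

\begin{proof}
Apply Proposition~\ref{step} $2m-1$ times. The number of boundary components alternates between one and two, so we reach a fast pair on a surface with two boundary components. Both coefficients are at least $1$, and by Proposition~\ref{upper} they equal $1$. Now apply Proposition~\ref{laststep}. The resulting map $h$ has a fast pair, so $c(h)\ge1/2$. Proposition~\ref{upper} gives equality.
\end{proof}

Call a homeomorphism $f$ of $S_0$ a \emph{half-turn} if it interchanges $F_1$ and $F_2$ and has $c(f)=1/2$. Such a map permutes the shadows
\begin{equation}\label{shadows}
\dots,\quad\Sigma_1,\quad\rho_1\Sigma_2,\quad\Sigma_1+1,\quad\rho_1\Sigma_2+1,\quad\dots
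\end{equation}
of the lifts of $\delta_1\cup\delta_2$ that are joined to $\tilde C$ by seams. Since $c(f)=1/2$, it shifts this sequence by one step. Hence $f(z_i)=\rho_iz_{i'}$.

\begin{lemma}\label{halfturn}
Let $f$ be a half-turn, and let $\eta$ be a curve that crosses $\delta_1$ and $\delta_2$. Then $T_\eta(\rho_iz_{i'})>\rho_iz_{i'}$. Consequently $(z_1,z_2)$ is fast for $T_\eta^qf$ for every $q\ge1$.
\end{lemma}

\begin{proof}
The ray $\rho_iz_{i'}$ is an endpoint of a lift of $\delta_{i'}$. Lifts of $\eta$ cross this geodesic arbitrarily far out, so the ray lies in the shadow of one of them. Apply Lemma~\ref{twist}(1).
\end{proof}

\section{Stabilization in $S^3$}\label{sphere}

The following is Conjecture 4.7 of \cite{KR}, where it is attributed to Gabai \cite{Ga}.

\begin{conjecture}\label{conj}
No stabilized open book decomposition of $S^3$ with connected binding has fractional Dehn twist coefficient $1/2$.
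\end{conjecture}

Our starting point is the construction of \cite{KR}, which performs a Stallings twist on a $(2,1)$-cable. We use a version that is available in genus two.

\begin{example}\label{cable}
Let $F$ be a linear plumbing of $2n\ge2$ Hopf bands in which the first two bands have opposite signs. Call their cores $A$ and $B$. The boundary of $F$ is a fibred two-bridge knot that is not a torus knot, so its monodromy $\phi$ is pseudo-Anosov. For $n=1$ it is the figure-eight knot.

The fibre of the $(2,1)$-cable of $\partial F$ consists of two parallel copies $F_1,F_2$ of $F$ joined by a half-twisted band. It has genus $2n$ and is a surface $S_0$ as in Section~\ref{spiral}. By \cite[Lemma 3.1]{KR}, its monodromy $f$ is a half-turn, and
\begin{equation}\label{square}
f^2=T_{\partial S_0}D^{-2}\phi_1\phi_2,
\end{equation}
where $\phi_i$ is a copy of $\phi$ on $F_i$.

The plumbing sphere of the first Hopf band meets $F$ in a square. Label the copies so that, near this square, $F_1$ lies on the same side of the sphere as the first Hopf band. Put the half-twisted band at a corner of the square. The sphere then separates the copy of $A$ in $F_1$ from the copy of $B$ in $F_2$.

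Join these two curves by a path that follows the first copy of the square to the corner, crosses the half-twisted band, and returns in the second copy. Let $\eta\subset S_0$ be their band sum along this path. The path meets the sphere once, so $\eta$ is a connected sum of two unknots and is unknotted. The surface framings of $A$ and $B$ are $\pm1$ and $\mp1$, and the two curves are split. Hence $\eta$ has surface framing $0$. It follows that $(S_0,T_\eta^qf)$ is an open book decomposition of $S^3$ for every $q$ \cite{St}.

The homology class of $\eta$ has nonzero components in both $H_1(F_1)$ and $H_1(F_2)$. So $\eta$ is non-separating and crosses both $\delta_1$ and $\delta_2$.
\end{example}

\begin{thm}\label{main}
For every integer $p\ge3$ there is a hyperbolic fibred knot of genus $p$ in $S^3$ that is a positive stabilization and has fractional Dehn twist coefficient $1/2$. In particular, Conjecture~\ref{conj} is false.
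\end{thm}

\begin{proof}
Take $n=1$ in Example~\ref{cable}. By Lemma~\ref{halfturn}, $(z_1,z_2)$ is fast for the genus two open book $(S_0,T_\eta f)$ of $S^3$. Apply Theorem~\ref{tower} with $m=p-2$. The resulting knot has genus $p$, and it is hyperbolic because its monodromy is pseudo-Anosov.
\end{proof}

The conjecture holds in genus one, since the trefoils and the figure-eight knot have coefficients $\pm1/6$ and $0$. We do not know whether it holds in genus two.

Our counterexamples are stabilizations of knots that already have coefficient $1/2$. The next theorem shows that plumbing cannot create this much twisting.

\begin{thm}\label{descent}
Let $(S,h)$ have connected binding and $c(h)=1/2$. Suppose that it is obtained from $(S',g)$, with $\chi(S')<0$, by a sequence of Hopf plumbings of either sign. Then all the plumbings are positive, and one of the following holds.
\begin{enumerate}
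\item $\partial S'$ is connected and $c(g)\ge1/2$.
\item $\partial S'$ has two components and $c(g)\ge1$ at both.
\end{enumerate}
\end{thm}

\begin{proof}
Undo the plumbings one at a time. An open book satisfying (1) or (2) has positive coefficients, so it is not a negative stabilization. Suppose that it is a positive one. In case (1) we have $r=2$ in Proposition~\ref{upper}, so the destabilized open book satisfies (2). In case (2), the bound $c\le1/r$ forces $r=1$, so the destabilized open book satisfies (1).
\end{proof}

\begin{cor}\label{hopf}
A fibred knot in $S^3$ obtained from the unknot by Hopf plumbings of either sign has $|c(h)|\le1/3$.
\end{cor}

\begin{proof}
By \cite[Theorem 4.5]{KR}, the coefficient is $0$ or $1/n$ with $|n|\ge2$. After taking mirror images, it is enough to exclude $1/2$. The first two plumbings produce a pair of pants, or the fibre of a trefoil or of the figure-eight knot. None of these satisfies the conclusion of Theorem~\ref{descent}.
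\end{proof}

The first fibred knots that cannot be built by plumbing alone were found by Melvin and Morton \cite{MeMo}, using the Conway polynomial.

\section{Applications}\label{applications}

An open book supports a contact structure, which is unchanged by positive stabilization \cite{TW,Gi}. We first show that the phenomenon of Theorem~\ref{main} occurs for every contact structure. Positive cables preserve the supported contact structure \cite{BEV}. The proof below makes similar use of a different satellite pattern.

\begin{thm}\label{contact}
Every closed contact 3-manifold $(M,\xi)$ is supported by a positively stabilized open book $(S,h)$ with connected binding, $h$ pseudo-Anosov, and $c(h)=1/2$.
\end{thm}

\begin{proof}
By Theorem~\ref{tower}, it is enough to find a supporting open book $(S_0,g_0)$ for which $(z_1,z_2)$ is fast. Start with a supporting open book $(F,\phi)$ of positive genus with connected binding. Consider the 4-braids
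\[
\beta_0=\sigma_2\sigma_1\sigma_3\sigma_2\sigma_1^{-2},\qquad\beta=\sigma_2\beta_0.
\]
The generator $\sigma_3$ occurs once in $\beta$, and deleting it leaves $\sigma_2^2\sigma_1\sigma_2\sigma_1^{-2}=\sigma_1\sigma_2$. So the closure $K$ of $\beta$ is an unknot. By Bennequin's formula \cite{Ben}, its self-linking number is $3-4=-1$.

Represent $\beta$ by a diffeomorphism of $D^2$ that permutes four small disks cyclically by translations. After twisting about the boundary of one of these disks, we may assume that the resulting framing of $K$ is the Seifert framing. Form $S_0$ by replacing each small disk with a copy of $F$. Let $g_0$ agree with $\beta$ on the remaining planar surface $\Pi$, and let it permute the copies of $F$ with first return map $\phi$.

Let $\delta_1$ surround the first two disks, and let $\delta_2$ surround the last two. The rays $z_i$ lie in $\Pi$, and $g_0$ acts on the rays of $\Pi$ as $\beta$ does. The braid $\beta_0$ interchanges $\delta_1$ and $\delta_2$, and $\beta_0^2=\Delta^2\sigma_1^{-4}\sigma_3^{-4}$, where $\Delta^2$ is the full twist. So $\beta_0$ acts as a half-turn, and $\beta_0(z_i)=\rho_iz_{i'}$.

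The braid $\sigma_2^2$ acts on the rays of $\Pi$ as the positive twist along a curve that crosses $\delta_1$ and $\delta_2$. By Lemma~\ref{halfturn}, it moves $\rho_iz_{i'}$ strictly to the right. Since $\sigma_2$ preserves order, it does so too. Hence $(z_1,z_2)$ is fast for $g_0$.

We now identify the contact manifold. Apply the Thurston--Winkelnkemper construction \cite{TW} to $(D^2,\beta)$, using a primitive of an area form that equals $r^2d\varphi$ in polar coordinates on each small disk. This gives a form on $S^3$ that defines the standard contact structure and is adapted to the open book with disk pages. Near $K$ it equals
\[
N\,d\theta+r^2d\varphi,
\]
where $N$ is a large constant and $\theta\in\mathbb R/\mathbb Z$ parametrizes $K$.

The same construction gives contact forms $N\,d\theta+\epsilon^2\mu_\theta$ on the mapping torus of $(F,\phi)$, for all small $\epsilon>0$. Here the $\mu_\theta$ are primitives of area forms on $F$ that equal $r^2d\varphi$ near $\partial F=\{r=1\}$. After rescaling $r$, we may insert this mapping torus in place of the neighborhood $\{r\le\epsilon\}$ of $K$. The result is a contact form adapted to $(S_0,g_0)$.

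Do the same with the closure $K_0$ of the trivial 1-braid, using the same $N$ and $\epsilon$. The result is now adapted to $(F,\phi)$, so it is $(M,\xi)$.

Both $K$ and $K_0$ are transverse unknots with self-linking number $-1$ in the standard $S^3$. By Eliashberg's classification \cite{El}, a contactomorphism carries one to the other. Both carry the Seifert framing, so the uniqueness of neighborhoods of transverse knots \cite[Sections 2.5--2.6]{Ge} lets us take this map to be the identity in the coordinates $(r,\varphi,\theta)$ for small $r$. For small $\epsilon$, it extends by the identity over the inserted mapping torus. Thus $(S_0,g_0)$ supports $(M,\xi)$.
\end{proof}

By Proposition~\ref{upper}, $1/2$ cannot be replaced by a larger number. If $\xi$ is overtwisted, this remains true without the requirement that $(S,h)$ be stabilized, by the tightness theorems of \cite{CH2,HKM2}. If $\xi$ is the standard structure on $S^3$, the bindings are strongly quasipositive \cite{He}. So Conjecture~\ref{conj} fails for strongly quasipositive hyperbolic knots as well.

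Honda, Kazez, and Mati\'c \cite{HKM1} conjectured that a right-veering open book which cannot be destabilized supports a tight contact structure. Counterexamples with four binding components were given by Lekili \cite{Le}, Lisca \cite{Li}, and Ito and Kawamuro \cite{IK1}. Kazez and Roberts observed that Conjecture~\ref{conj} would supply counterexamples among hyperbolic knots in $S^3$. We show that high powers of their Stallings twists do give such knots.

\begin{thm}\label{nondestab}
Let $f$ and $\eta$ be as in Example~\ref{cable}. For all large $q$, the binding of $(S_0,T_\eta^qf)$ is a hyperbolic knot in $S^3$ with coefficient $1/2$ that supports an overtwisted contact structure and is not a stabilization. In particular, there are such knots of every even genus $2n\ge2$.
\end{thm}

We first show that the cable has no destabilizing arc. We then reduce the theorem to that case.

\begin{lemma}\label{nocable}
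There is no non-separating arc $w\subset S_0$ that does not cross $f(w)$ and whose lifts from $\tilde C$ satisfy $W_k<f(W_k)<W_{k+1}$ for all $k$.
\end{lemma}

\begin{proof}
Suppose that $w$ is such an arc, and use geodesic representatives. Since $w$ is non-separating, it does not lie in $P$. So each $W_k$ lies in one of the shadows \eqref{shadows}. The map $f$ shifts these shadows by one step, and $W_{k+2}=W_k+1$. The inequalities therefore place consecutive $W_k$ in consecutive shadows. Thus one end of $w$ first enters $F_1$ and the other first enters $F_2$. The same is true of $v=f(w)$.

Let $W$ be the lift $W_k$ that lies in $\Sigma_1$. Let $t$ be the generator of the stabilizer of $\tilde\delta_1$ that moves $\Sigma_1$ to the right. The arc $v$ meets $\delta_1$ an even number of times, but exactly one of its two terminal segments in $P$ ends on $\delta_1$. So some lift $V$ of $v$ crosses $\tilde\delta_1$ and has no endpoint on any line $t^n\tilde C$. After translating by a power of $t$, we may assume that $V$ separates $t^{-1}\tilde C$ from $\tilde C$.

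The lift $t^{-1}W$ of $w$ starts on $t^{-1}\tilde C$, and the lift $f^2(W)-1$ of $f(v)$ starts on $\tilde C$. Both end in $\Sigma_1$, and neither crosses $V$. If $x$ is the left endpoint of the boundary line on which $W$ ends, it follows that
\[
f^2(x)-1\ge t^{-1}(x).
\]
By \eqref{square}, the map $y\mapsto f^2(y)-1$ of $\Sigma_1$ commutes with $t$ and has translation number $c(\phi)-2$ with respect to $t$. Hence $c(\phi)\ge1$. This is impossible for a knot in $S^3$, by \cite[Theorem 4.5]{KR}.
\end{proof}

For multicurves $x,y$ crossing a curve $\zeta$, let $d_\zeta(x,y)$ be the diameter of their projection to the annulus about $\zeta$. It satisfies the triangle inequality and is invariant under homeomorphisms. By \cite{MM2,Be}, there is a constant $E$, depending only on the surface, with the following properties.
\begin{enumerate}
\item[(P1)] If $i(x,y)\le4$, then $d_\zeta(x,y)\le E$.
\item[(P2)] We have $d_\zeta(x,T_\zeta^q(x))\ge|q|-E$.
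\item[(P3)] If $x,\zeta,\zeta'$ cross pairwise, then $\min\{d_\zeta(x,\zeta'),d_{\zeta'}(x,\zeta)\}\le E$.
\item[(P4)] For fixed $x,y$, only finitely many $\zeta$ have $d_\zeta(x,y)>E$.
\end{enumerate}
The next lemma is a standard kind of application of (P3). Its consequence for invariant multicurves is a form of Fathi's theorem \cite{Fa}.

\begin{lemma}\label{chain}
Let $q$ be large and let $h=T_\eta^qf$. Then $\eta$ has infinite orbit under $h$. If a multicurve $\Gamma$ satisfies $i(\Gamma,h(\Gamma))\le4$, then some $h^k(\Gamma)$ does not cross $\eta$.
\end{lemma}

\begin{proof}
Since $\phi$ is pseudo-Anosov, some $f^j(\eta)$ with $j\ge1$ crosses $\eta$. Take the least such $j$. Then $h^j(\eta)=T_\eta^qf^j(\eta)$ and $h^{-j}(\eta)=f^{-j}(\eta)$. Put $\eta_k=h^{jk}(\eta)$ and $d_k=d_{\eta_k}$. The number $R=d_k(\eta_{k-1},\eta_{k+1})$ is independent of $k$. By (P2), we may take $q$ so large that $R>(3j+2)E$.

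We claim that for $k<l$ the curves $\eta_k$ and $\eta_l$ cross, and that
\begin{equation}\label{ordered}
d_k(\eta_{k+1},\eta_l)\le E,\qquad d_l(\eta_{l-1},\eta_k)\le E.
\end{equation}
This is clear if $l=k+1$. Otherwise, induction on $l-k$ gives $d_{k+1}(\eta_k,\eta_l)\ge R-E>E$. So $\eta_k$ and $\eta_l$ cross by (P1), and (P3) gives the first inequality. The second is symmetric. In particular, the $\eta_k$ are distinct.

Suppose that every $h^k(\Gamma)$ crosses $\eta$, and set $s_k^\pm=d_k(\Gamma,\eta_{k\pm1})$. Then $s_k^-+s_k^+\ge R$. By (P1) and invariance, $|s_{k+1}^\pm-s_k^\pm|\le jE$. By (P3), $\min\{s_k^+,s_{k+1}^-\}\le E$. So for each $k$, one of $s_k^-$ and $s_k^+$ is at most $(j+1)E$. Since $R>(3j+2)E$, it is the same one for all $k$.

If it is $s_k^-$, then \eqref{ordered} gives
\[
d_k(\Gamma,\eta_0)\ge s_k^+-E\ge R-(j+2)E>E
\]
for every $k<0$. This contradicts (P4). If it is $s_k^+$, argue in the same way with $k>0$.
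\end{proof}

\begin{proof}[Proof of Theorem~\ref{nondestab}]
Let $h=T_\eta^qf$, with $q$ as in Lemma~\ref{chain}. We have $c(h)\ge1/2$ by Lemma~\ref{halfturn}, and $c(h)\le1/2$ by \cite[Theorem 4.5]{KR}. In particular, $h$ is right-veering and is not a negative stabilization. The curve $\eta$ is non-separating and unknotted, with surface framing $0$. So the contact structure is overtwisted, by \cite[Corollary 5.4]{KR}.

By Lemma~\ref{chain}, $h$ is not periodic, and any invariant multicurve is disjoint from $\eta$. Such a multicurve is then invariant under $f$. The only multicurve invariant under $f$ is $\delta_1\cup\delta_2$, which crosses $\eta$. Hence $h$ is pseudo-Anosov.

Finally, suppose that $h$ is a positive stabilization with cocore $w$. Then $w$ is non-separating, does not cross $h(w)$, and satisfies \eqref{interleave}. Every $h^k(w)$ has the same properties. Let $\Gamma$ be the multicurve cutting off a neighborhood of $w\cup\partial S_0$. It satisfies $i(\Gamma,h(\Gamma))\le4$, and a curve crosses $\Gamma$ exactly when it crosses $w$.

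By Lemma~\ref{chain}, after replacing $w$ with some $h^k(w)$ we may assume that $w$ is disjoint from $\eta$. Then $h^{-1}(w)=f^{-1}(w)$ relative to endpoints. So $w$ does not cross $f^{-1}(w)$, and \eqref{interleave} gives $W_{k-1}<f^{-1}(W_k)<W_k$ for all $k$. Applying $f$, we contradict Lemma~\ref{nocable}.
\end{proof}

\begin{thebibliography}{HKM2}

\bibitem[BEV]{BEV} K.\ Baker, J.\ Etnyre, J.\ Van Horn-Morris, \textit{Cabling, contact structures and mapping class monoids}, J.\ Differential Geom.\ \textbf{90} (2012), 1--80.

\bibitem[Be]{Be} J.\ Behrstock, \textit{Asymptotic geometry of the mapping class group and Teichm\"uller space}, Geom.\ Topol.\ \textbf{10} (2006), 1523--1578.

\bibitem[Ben]{Ben} D.\ Bennequin, \textit{Entrelacements et \'equations de Pfaff}, Ast\'erisque \textbf{107--108} (1983), 87--161.

\bibitem[BH]{BH} F.\ Binns, D.\ Hubbard, \textit{Fractional Dehn twist coefficients and rank bounds for categorified link invariants}, arXiv:2608.06201.

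\bibitem[CB]{CB} A.\ Casson, S.\ Bleiler, \textit{Automorphisms of surfaces after Nielsen and Thurston}, Cambridge University Press, 1988.

\bibitem[CH1]{CH1} V.\ Colin, K.\ Honda, \textit{Stabilizing the monodromy of an open book decomposition}, Geom.\ Dedicata \textbf{132} (2008), 95--103.

\bibitem[CH2]{CH2} V.\ Colin, K.\ Honda, \textit{Reeb vector fields and open book decompositions}, J.\ Eur.\ Math.\ Soc.\ \textbf{15} (2013), 443--507.

\bibitem[El]{El} Y.\ Eliashberg, \textit{Legendrian and transversal knots in tight contact 3-manifolds}, Topological methods in modern mathematics, Publish or Perish, 1993, 171--193.

\bibitem[Fa]{Fa} A.\ Fathi, \textit{Dehn twists and pseudo-Anosov diffeomorphisms}, Invent.\ Math.\ \textbf{87} (1987), 129--151.

\bibitem[Ga]{Ga} D.\ Gabai, \textit{Problems in foliations and laminations}, Geometric topology (Athens, GA, 1993), AMS/IP Stud.\ Adv.\ Math.\ \textbf{2.2}, 1997, 1--33.

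\bibitem[GO]{GO} D.\ Gabai, U.\ Oertel, \textit{Essential laminations in 3-manifolds}, Ann.\ of Math.\ \textbf{130} (1989), 41--73.

\bibitem[Ge]{Ge} H.\ Geiges, \textit{An introduction to contact topology}, Cambridge University Press, 2008.

\bibitem[Gi]{Gi} E.\ Giroux, \textit{G\'eom\'etrie de contact: de la dimension trois vers les dimensions sup\'erieures}, Proc.\ ICM (Beijing, 2002), Vol.\ II, 405--414.

\bibitem[He]{He} M.\ Hedden, \textit{Notions of positivity and the Ozsv\'ath--Szab\'o concordance invariant}, J.\ Knot Theory Ramifications \textbf{19} (2010), 617--629.

\bibitem[HM]{HM} M.\ Hedden, T.\ Mark, \textit{Floer homology and fractional Dehn twists}, Adv.\ Math.\ \textbf{324} (2018), 1--39.

\bibitem[HKM1]{HKM1} K.\ Honda, W.\ Kazez, G.\ Mati\'c, \textit{Right-veering diffeomorphisms of compact surfaces with boundary}, Invent.\ Math.\ \textbf{169} (2007), 427--449.

\bibitem[HKM2]{HKM2} K.\ Honda, W.\ Kazez, G.\ Mati\'c, \textit{Right-veering diffeomorphisms of compact surfaces with boundary II}, Geom.\ Topol.\ \textbf{12} (2008), 2057--2094.

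\bibitem[IK1]{IK1} T.\ Ito, K.\ Kawamuro, \textit{Visualizing overtwisted discs in open books}, arXiv:1310.6404.

\bibitem[IK2]{IK2} T.\ Ito, K.\ Kawamuro, \textit{Essential open book foliation and fractional Dehn twist coefficient}, arXiv:1208.1559.

\bibitem[KR]{KR} W.\ Kazez, R.\ Roberts, \textit{Fractional Dehn twists in knot theory and contact topology}, Algebr.\ Geom.\ Topol.\ \textbf{13} (2013), 3603--3637; arXiv:1201.5290.

\bibitem[Kl]{Kl} E.\ Klarreich, \textit{The boundary at infinity of the curve complex and the relative Teichm\"uller space}, Groups Geom.\ Dyn.\ \textbf{16} (2022), 705--723.

\bibitem[Le]{Le} Y.\ Lekili, \textit{Planar open books with four binding components}, arXiv:1008.3529.

\bibitem[Li]{Li} P.\ Lisca, \textit{On overtwisted, right-veering open books}, arXiv:1107.5268.

\bibitem[Ma]{Ma} A.\ Malyutin, \textit{Twist number of (closed) braids}, St.\ Petersburg Math.\ J.\ \textbf{16} (2005), 791--813.

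\bibitem[MM1]{MM1} H.\ Masur, Y.\ Minsky, \textit{Geometry of the complex of curves I: Hyperbolicity}, Invent.\ Math.\ \textbf{138} (1999), 103--149.

\bibitem[MM2]{MM2} H.\ Masur, Y.\ Minsky, \textit{Geometry of the complex of curves II: Hierarchical structure}, Geom.\ Funct.\ Anal.\ \textbf{10} (2000), 902--974.

\bibitem[MeMo]{MeMo} P.\ Melvin, H.\ Morton, \textit{Fibred knots of genus 2 formed by plumbing Hopf bands}, J.\ London Math.\ Soc.\ \textbf{34} (1986), 159--168.

\bibitem[St]{St} J.\ Stallings, \textit{Constructions of fibred knots and links}, Proc.\ Sympos.\ Pure Math.\ \textbf{32}, Part 2, 1978, 55--60.

\bibitem[TW]{TW} W.\ Thurston, H.\ Winkelnkemper, \textit{On the existence of contact forms}, Proc.\ Amer.\ Math.\ Soc.\ \textbf{52} (1975), 345--347.

\end{thebibliography}
\end{document}
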